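\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sep}{\operatorname{sep}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Hales--Jewett and $2$-descent]{Infinite Rank from the Hales--Jewett Theorem and $2$-Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic different from $2$, not algebraic over a finite field, with finitely generated absolute Galois group. Im and Larsen proved that an abelian variety over $K$ has infinite rank if it receives a non-constant map from a split hyperelliptic curve. We give a short proof, which keeps their use of the Hales--Jewett theorem and replaces the rest by weak approximation and a $2$-descent. The method also removes the splitting hypothesis, so all elliptic curves and abelian surfaces over $K$ have infinite rank.
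\end{abstract}

\maketitle

\section{Introduction}

Write $G_K$ for the absolute Galois group of a field $K$, and call $K$ \emph{locally finite} if it is algebraic over a finite field. Our subject is a conjecture going back to Larsen \cite{La}.

\begin{conj}
\label{Larsen}
Every non-zero abelian variety over $K$ has infinite rank over $K$, provided that $G_K$ is (topologically) finitely generated and $K$ is not locally finite.
\end{conj}

Frey and Jarden \cite{FJ} obtained the conclusion for almost all such fields, in a measure-theoretic sense. Im and Larsen \cite{IL08} settled the case of cyclic $G_K$ in characteristic different from $2$. In characteristic zero the conjecture would follow, by \cite{FP}, from the conjecture of Junker and Koenigsmann \cite{JK} that over these fields a smooth curve with one rational point has infinitely many. The survey \cite{IL21} describes further approaches, through Heegner points and root numbers.

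Allowing any number of generators, Im and Larsen \cite[Theorems 3 and 8]{IL13} proved that in characteristic different from $2$ a split hyperelliptic curve has infinitely many $K$-points, and that Conjecture~\ref{Larsen} holds for every abelian variety $A$ receiving a non-constant map from such a curve. The points come quickly from the Hales--Jewett theorem, and most of the work lies in showing that they span a group of infinite rank. This takes a uniform bound for torsion over extensions of bounded degree, proved with a chain of specializations, $p$-adic Lie groups and the Mordell--Weil--N\'eron theorem. It also takes a Chebotarev-type lemma and the Weil and Lang--Weil estimates. Their later paper \cite{IL25} covers all elliptic curves in characteristic zero, using Serre's theorems on Galois representations as well.

We prove the theorems of \cite{IL13} without any of these arithmetic results, and without Hilbert irreducibility. The idea is not to show that any particular point has infinite order. Instead we construct $m$ points which are independent modulo $2$ \emph{in the group they generate}. However large the torsion of that group may be, it accounts for at most $2\dim A$ of these $m$ dimensions. To get the points on $y^2=\prod(x-a_i)$, we make every factor $x-a_i$ a square. Such points can be halved in $A$, and changing the signs of the square roots moves the halves by $2$-torsion points. Sections~\ref{Points} and~\ref{Rank} contain the whole proof. Section~\ref{Nonsplit} is a supplement which removes the splitting hypothesis.

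The combinatorial step, Proposition~\ref{Ramsey}, is that of \cite[Proposition 2]{IL13} with an extra rescaling. Turnwald \cite{Tu} had earlier drawn a similar conclusion from the Hales--Jewett theorem for multiplicative subgroups of finite index. The link between the $\sqrt{x-a_i}$ and division by $2$ is classical; see \cite{Za} for formulas. Detecting independence by the Galois action on division points is the mechanism of N\'eron's specialization theorem \cite[\S11.1]{Se}, and a non-divisibility argument modulo a prime appears in \cite[\S4]{IL25}. The use of traces in Section~\ref{Nonsplit} is taken from \cite{IL25}.

\section{Points on split hyperelliptic curves}
\label{Points}

All fields have characteristic different from $2$. If $G_K$ is finitely generated, then $K^\times/K^{\times2}\cong\Hom(G_K,\{\pm1\})$ is finite. Until Section~\ref{Nonsplit} we assume only this finiteness.

A \emph{hyperelliptic curve} is the smooth projective model of $y^2=f(x)$, where $f$ has degree at least $3$ and distinct roots. It is \emph{split} over $K$ if $f\in K[x]$ has all its roots in $K$. (In \cite{IL13}, $f$ is moreover monic of even degree.) Moving a root to infinity if necessary, we may assume that $\deg f=n=2g+1$. If $d$ is the leading coefficient, the substitution $(x,y)\mapsto(dx,d^{g+1}y)$ then brings a split curve to the form
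\begin{equation}
\label{X}
X\colon\quad y^2=(x-a_1)\cdots(x-a_n),\qquad a_i\in K\text{ distinct}.
\end{equation}

For a finite set $\Sigma$, a \emph{line} in $\Sigma^N$ is obtained by putting one variable $s\in\Sigma$ in a non-empty set of positions and fixed elements of $\Sigma$ in the others. The Hales--Jewett theorem \cite{HJ} says that, given $\Sigma$ and $r$, there is an $N$ such that every coloring of $\Sigma^N$ with $r$ colors is constant on some line.

\begin{prop}
\label{Ramsey}
Let $K$ be infinite with $K^\times/K^{\times2}$ finite, and let $a_1,\ldots,a_n$ be as in \eqref{X}. There is a finite set $\Lambda\subset K[t]$ of polynomials of degree one with the following property: for each $c\in K$, some $\lambda\in\Lambda$ makes all the elements $\lambda(c)-a_i$ non-zero squares in $K$.
\end{prop}

\begin{proof}
Let $D$ be a set of representatives for $K^\times/K^{\times2}$, and take $N$ as above for $\Sigma=\{da_i\mid d\in D,\ 1\le i\le n\}$ and $r=|D|+1$. Since $K$ is infinite, there are $b_1,\ldots,b_N\in K$ with no vanishing non-empty subsum. On each line in $\Sigma^N$, the function $\beta(s_1,\ldots,s_N)=\sum b_ks_k$ has the form $s\mapsto p+qs$ with $q\ne0$. Let $\Lambda$ consist of the polynomials $(t-p)/dq$, for all lines and all $d\in D$.

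Given $c$, color $\Sigma^N$ by the square class of $c-\beta$, with a separate color for the value $0$. On a monochromatic line the values $c-p-qs$ are distinct, so they are non-zero and lie in one square class. Choose $d\in D$ with $dq$ in this class. Then for every $i$,
$$\frac{c-p}{dq}-a_i=\frac{c-p-q\,(da_i)}{dq}\in K^{\times2}.\qedhere$$
\end{proof}

\begin{thm}
\label{Infinite}
If $K$ is infinite and $K^\times/K^{\times2}$ is finite, then every split hyperelliptic curve over $K$ has infinitely many $K$-points.
\end{thm}

\begin{proof}
Let $S$ be the set of $x\in K$ for which all $x-a_i$ are squares. Each $x\in S$ gives a point of \eqref{X}. As $K=\bigcup_{\lambda\in\Lambda}\lambda^{-1}(S)$, the set $S$ is infinite.
\end{proof}

\section{Infinite rank by $2$-descent}
\label{Rank}

Keep $K$, $X$ and $\Lambda$ as in Proposition~\ref{Ramsey}. We first choose our squares so that they are independent over a finitely generated subfield.

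An infinite finitely generated field $F$ is a finite extension of $\bbQ$ or of a rational function field $k_0(t)$. By a \emph{place} of $F$ we mean a discrete valuation of $F$ with value group $\bbZ$, trivial on $k_0$ in the second case. There are infinitely many places, and each element of $F^\times$ is a unit at all but finitely many. Weak approximation \cite[XII, Theorem 1.2]{Lang} says that non-empty open conditions at finitely many distinct places can be satisfied simultaneously.

\begin{prop}
\label{Independent}
Let $F\subset K$ be an infinite finitely generated field containing the $a_i$ and the coefficients of all $\lambda\in\Lambda$. There are $x_1,x_2,\ldots\in F$ such that the elements $x_j-a_i$ are non-zero squares in $K$ and are linearly independent in $F^\times/F^{\times2}$.
\end{prop}

\begin{proof}
Suppose that $x_1,\ldots,x_{j-1}$ have been found. Choose distinct places $v_{\lambda,i}$, for $\lambda\in\Lambda$ and $1\le i\le n$, at which all differences of distinct roots and all the elements already constructed are units. By weak approximation there is a $c\in F$ with
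$$v_{\lambda,i}(\lambda(c)-a_i)=1\quad\text{for all }\lambda\text{ and }i.$$
Put $x_j=\lambda(c)$, where $\lambda$ is given by Proposition~\ref{Ramsey}. The valuation $v_{\lambda,i}$ is $1$ on $x_j-a_i$, and it is $0$ on $x_j-a_{i'}$ for $i'\ne i$ and on all earlier elements. So independence is preserved.
\end{proof}

Next we halve. Let $\pi\colon Z\to X$ be the cover obtained by adjoining square roots $z_i$ of the functions $x-a_i$, with $z_1\cdots z_n=y$. These functions are independent modulo squares in $\bar K(x)$. Hence $Z$ is geometrically irreducible, and $\pi$ is Galois with group $H\cong(\bbZ/2\bbZ)^{2g}$, which acts by changing an even number of the signs of the $z_i$. The divisor of $x-a_i$ on $X$ is $2(a_i,0)-2\infty$, so $\pi$ is \'etale. Over $K^{\sep}$, a curve of genus $g$ has exactly $2^{2g}$ \'etale double covers, counting the trivial one \cite[III, \S4]{Mi}. The characters of $H$ account for all of them. Therefore \emph{every \'etale double cover of $X_{K^{\sep}}$ becomes trivial on $Z_{K^{\sep}}$.}

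We use two standard facts about an abelian variety $A$ \cite[\S6]{Mu}. The map $[2]\colon A\to A$ is \'etale with geometric kernel $A[2]\cong(\bbZ/2\bbZ)^{2\dim A}$, and $[2]^*\cL\cong\cL^{4}$ for every symmetric line bundle $\cL$.

\begin{prop}
\label{Halving}
Suppose that there is a non-constant $K$-morphism from $X$ to an abelian variety $A$. Then there are a $K$-morphism $\theta\colon Z\to A$, an element $\tau\in H$ and a point $e\in A(K)$ of order $2$ such that
$$\theta\circ\tau=\theta+e.$$
\end{prop}

\begin{proof}
Fix a point $O\in Z(K)$, which exists by Proposition~\ref{Ramsey}, and a symmetric ample line bundle $\cL$ on $A$. Choose a non-constant $K$-morphism $\phi\colon X\to A$ with $\deg\phi^*\cL$ minimal, and translate it so that $\phi(\pi(O))=0$. Doubling a morphism multiplies this positive degree by $4$, so $\phi$ is not twice a $K$-morphism $X\to A$.

Over $K^{\sep}$, the pullback of $[2]$ along $\phi$ is a fiber product of \'etale double covers of $X$, so it becomes trivial on $Z$. Thus the equation $2\theta=\phi\circ\pi$ has solutions $\theta\colon Z_{K^{\sep}}\to A_{K^{\sep}}$, and they form a coset of $A[2]$. Exactly one has $\theta(O)=0$, and by uniqueness it is defined over $K$. This $\theta$ does not descend to $X$, by the choice of $\phi$, so $\theta\circ\tau\ne\theta$ for some $\tau\in H$. But $\theta\circ\tau$ is also a solution. It therefore equals $\theta+e$ with $0\ne e\in A[2]$, and $e=\theta(\tau O)\in A(K)$.
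\end{proof}

\begin{thm}
\label{Main}
Let $K$ be a field which is not locally finite and not of characteristic $2$, with $K^\times/K^{\times2}$ finite (for instance, with $G_K$ finitely generated). If an abelian variety $A/K$ receives a non-constant $K$-morphism from a split hyperelliptic curve, then $A(K)$ has infinite rank.
\end{thm}

\begin{proof}
Take $\theta,\tau,e$ from Proposition~\ref{Halving}. Since $K$ is not locally finite, it has an infinite finitely generated subfield $F$ over which the $a_i$, the elements of $\Lambda$, $A$, $\theta$ and $e$ are all defined. Take $x_1,\ldots,x_m$ from Proposition~\ref{Independent}, and put
$$R_j=\bigl(x_j,\sqrt{x_j-a_1},\ldots,\sqrt{x_j-a_n}\bigr)\in Z(K),\qquad Q_j=\theta(R_j)\in A(K).$$
Let $M\subset K$ be the field generated over $F$ by these $mn$ square roots. By Kummer theory, $\Gal(M/F)$ changes their signs independently. So it contains an element $\sigma_j$ which sends $R_j$ to $\tau R_j$ and fixes $R_k$ for $k\ne j$. Then
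\begin{equation}
\label{Key}
\sigma_jQ_j=Q_j+e,\qquad \sigma_jQ_k=Q_k\quad(k\ne j).
\end{equation}

Applying $\sigma_j-1$ to a relation $\sum\nu_kQ_k=0$ gives $\nu_je=0$, so all its coefficients are even. Hence the group $\Gamma=\langle Q_1,\ldots,Q_m\rangle\subset A(K)$ has $\Gamma/2\Gamma\cong\bbF_2^m$. As $\Gamma$ is finitely generated,
$$m=\rank\Gamma+\dim_{\bbF_2}\Gamma[2]\le\rank A(K)+2\dim A.$$
This holds for every $m$.
\end{proof}

\begin{cor}
Over a field $K$ as in Theorem~\ref{Main}, every elliptic curve whose $2$-torsion is rational has infinite rank.
\end{cor}

\begin{proof}
Such a curve has the form \eqref{X} with $n=3$.
\end{proof}

The corresponding corollary in \cite{IL13} tacitly assumes one further rational point, as noted in \cite[\S3]{IL25}. The rescaling in Proposition~\ref{Ramsey} makes this unnecessary.

\section{Curves which are not split}
\label{Nonsplit}

The relations \eqref{Key} survive taking traces, provided that Proposition~\ref{Independent} is arranged to hold for all Galois conjugates at once. For this we need a well-known fact about places, whose proof we include.

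\begin{prop}
\label{Split}
Let $F/F_0$ be a finite Galois extension of infinite finitely generated fields, with group $\Delta$, and define places using a subfield $\bbQ$ or $k_0(t)$ of $F_0$. Then infinitely many places of $F$ have trivial stabilizer in $\Delta$.
\end{prop}

\begin{proof}
Write $F=F_0(\alpha)$. Let $S$ be any non-empty finite set of places outside which $\alpha-\gamma\alpha$ is a unit for all $\gamma\ne1$ in $\Delta$. If $F$ is a number field, add the archimedean absolute values to $S$. Weak approximation in $F_0$ gives $u\in F_0$ with $|u-\alpha|_w>1$ for all $w\in S$. By the product formula, $v(u-\alpha)>0$ for some $v\notin S$. For $\gamma\ne1$ we then have $v(u-\gamma\alpha)=0$, so $v\circ\gamma\ne v$.
\end{proof}

\begin{thm}
\label{General}
Let $K$ be a field which is not locally finite and not of characteristic $2$, with $G_K$ finitely generated. Let $A/K$ be an abelian variety such that $A_{\bar K}$ receives a non-constant morphism from a hyperelliptic curve over $\bar K$. Then $A(K)$ has infinite rank.
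\end{thm}

\begin{proof}
We may replace $K$ by its perfect closure. This changes neither $G_K$ nor the rank, because in characteristic $p$ every point over a purely inseparable extension has a $p$-power multiple in $A(K)$. The curve and the morphism are then defined, and the curve is split, over a finite Galois extension $L/K$, with group $\Delta$ say. The open subgroup $G_L$ is finitely generated, so Propositions~\ref{Ramsey} and~\ref{Halving} give $\Lambda,\theta,\tau,e$ over $L$. Write $L=K(\alpha)$. For a large enough infinite finitely generated field $F_0\subset K$, the variety $A$ is defined over $F_0$, the field $F=F_0(\alpha)$ is Galois over $F_0$ with group $\Delta$, and the $a_i$, $\Lambda$, $\theta$ and $e$ are defined over $F$.

Repeat the construction of Proposition~\ref{Independent} with $L$ in place of $K$. By Proposition~\ref{Split} we may take the places $v_{\lambda,i}$ in distinct free $\Delta$-orbits. We may also require that all conjugates of the non-zero roots, of their differences and of the earlier elements be units at these places. Weak approximation at the distinct places $v_{\lambda,i}\circ\gamma$ gives $c\in F$ with
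$$v_{\lambda,i}(\lambda(c)-a_i)=1,\qquad v_{\lambda,i}\bigl(\gamma(\lambda(c))\bigr)=-2\quad(\gamma\ne1).$$
As before, put $x_j=\lambda(c)$ with $\lambda$ chosen so that all $x_j-a_i$ are squares in $L$. Among the elements $\gamma(x_k-a_{i'})$ with $k\le j$, the valuation $v_{\lambda,i}$ is odd only for $(\gamma,k,i')=(1,j,i)$. Every non-empty product of the elements $\gamma(x_k-a_{i'})$ has a conjugate containing a factor $x_j-a_i$ with $j$ maximal, so it is not a square in $F$. Thus all these elements are independent in $F^\times/F^{\times2}$.

Define $R_1,\ldots,R_m\in Z(L)$ as before, and put
$$Q_j=\sum_{\gamma\in\Delta}\gamma\bigl(\theta(R_j)\bigr)\in A(K).$$
Let $M\subset L$ be generated over $F$ by the elements $\gamma(\sqrt{x_k-a_i})$. Again $\Gal(M/F)$ changes their signs independently. Let $\sigma_j$ act as $\tau$ on the square roots with $(\gamma,k)=(1,j)$ and fix all the others. The point $\gamma(\theta(R_k))$ is defined over the field generated over $F$ by the $\gamma(\sqrt{x_k-a_i})$, $1\le i\le n$. So $\sigma_j$ fixes it, unless $(\gamma,k)=(1,j)$, in which case $\sigma_j$ adds $e$ to it. Therefore \eqref{Key} holds, and the proof ends like that of Theorem~\ref{Main}.
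\end{proof}

\begin{cor}
In characteristic different from $2$, Conjecture~\ref{Larsen} holds for elliptic curves, abelian surfaces and Jacobians of hyperelliptic curves.
\end{cor}

\begin{proof}
Elliptic curves and hyperelliptic Jacobians satisfy the hypothesis of Theorem~\ref{General}. Over $\bar K$, an abelian surface is isogenous to a principally polarized one \cite[\S23]{Mu}, which is a product of elliptic curves or the Jacobian of a curve of genus $2$ \cite[Satz 2]{We}. So it satisfies the hypothesis too.
\end{proof}

For elliptic curves in characteristic zero this is the result of \cite{IL25}, where the case of abelian surfaces is left open.

\end{document}
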